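# A short proof of the tree property at $\aleph_{\omega+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magidor and Shelah proved that, relative to large cardinals, $\aleph_{\omega+1}$ can carry no Aronszajn tree. We give a short proof from infinitely many supercompact cardinals. It uses no generic elementary embeddings, narrow systems or branch preservation theorems. They are replaced by one elementary submodel and one descending sequence of conditions.

## 1. Introduction

We prove the following.

**Theorem.** *If there are infinitely many supercompact cardinals, then in some set-generic extension there are no $\aleph_{\omega+1}$-Aronszajn trees.*

### Previous results

Magidor and Shelah [MS] obtained this conclusion from, roughly, a huge cardinal with infinitely many supercompact cardinals above it. Sinapova [S] reduced the hypothesis to the one above, using diagonal Prikry forcing. Neeman [N, §3] showed that a product of Levy collapses suffices, if the cardinal that becomes $\aleph_1$ is chosen suitably. His is the simplest previous proof known to me. A compact account of the method is in Hayut–Magidor [HM, §3], and it remains the method used in current work [Ad].

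All these proofs have two steps. The first finds unboundedly many levels of the tree that are pairwise connected through small sets of nodes. The second, which is the harder one, turns these connections into a branch. In Neeman's proof the second step runs as follows.

1. Code the names for trees into a *narrow system*.
2. Force further, to lift a supercompactness embedding to a generic embedding.
3. In that extension, extract a *system of branches*.
4. Prove a preservation theorem that brings one branch back [N, Lemma 3.3]. This requires forcing with a large power of the poset in (2), checking that the power preserves enough cardinals and cofinalities, and comparing the resulting mutually generic systems of branches.

Other preservation theorems serving the purpose of (4) appear in [MS], [S] and [LH, Lemma 4.3].

### What is new

The contribution is the direct proof of Lemma 2, which replaces all of (1)–(4). We never construct a branch in a larger universe, so none has to be brought back. Instead we assume that the tree is Aronszajn and force two of the chosen levels to be disconnected. The point is to fix the lower level *in advance*, above a small elementary submodel. Only a few pairs of nodes then need to be separated, and a single descending sequence inside the submodel separates them one at a time.

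The hypothesis is Sinapova's. The forcing is a minor variant of Neeman's, and Lemma 1 is his form of the first step of [MS]. The statement of Lemma 2 is analogous to the Baumgartner–Malitz–Reinhardt lemma on finite subsets of Aronszajn trees [BMR]. The Claim in its proof adapts the splitting idea familiar from Silver's work on Kurepa trees.

Beyond basic facts about forcing and large cardinals, we quote only Laver's theorem, which is also the starting point of [S] and [N].

**Fact** ([L]; for several cardinals at once, see [Ap]). *If $\kappa_0<\kappa_1<\cdots$ are supercompact, then in some set-generic extension each $\kappa_n$ is indestructibly supercompact: it is supercompact, and remains so after any $\kappa_n$-directed closed forcing.*

Sections 2–4 contain the whole proof. Section 5 recovers the two main results of [MS] in their original form.

## 2. Conventions

We write $q\le p$ when $q$ is stronger than $p$. The terms "$\rho$-closed" and "$\rho$-directed closed" refer to families of size less than $\rho$.

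For regular $\rho$, the poset $\mathrm{Col}(\rho,\kappa)$ consists of the partial functions from $\rho$ to $\kappa$ of size less than $\rho$. The poset $\mathrm{Col}(\rho,{<}\kappa)$ consists of the partial functions $p$ on $\kappa\times\rho$ of size less than $\rho$ with $p(\nu,i)<\nu$. Both are $\rho$-directed closed, with unions as lower bounds. If $\kappa>\rho$ is inaccessible, both are subsets of $V_\kappa$ of size $\kappa$.

For inaccessible $\kappa$, let $\mathbb L_\kappa$ be the disjoint union of the posets
$$\mathrm{Col}(\omega,\delta)\times\mathrm{Col}(\delta^+,\kappa)\qquad(\delta<\kappa\text{ an infinite cardinal}),$$
with a top element added. A generic filter picks one summand and is generic for it. Note that $|\mathbb L_\kappa|=\kappa$.

Throughout, $\lambda$ is a singular cardinal and $\mu=\lambda^+$. A *$\mu$-tree* has height $\mu$ and levels of size at most $\lambda$. We always take its level $\alpha$ to be a subset of $\{\alpha\}\times\lambda$ containing $(\alpha,0)$. It is *Aronszajn* if no chain meets unboundedly many levels. The formula $t\prec u$ means that $t,u$ are nodes and $t$ is strictly below $u$. We repeatedly use:

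> **(T)** If $t\prec u$ and $t'\prec u$, and $t$ has lower level than $t'$, then $t\prec t'$.

**Definition.** Levels $\alpha<\beta$ are *$\theta$-linked* if $(\alpha,\xi)\prec(\beta,\eta)$ for some $\xi,\eta<\theta$.

A "name for" an object of some kind is forced by the top condition to be of that kind.

## 3. Linking and unlinking levels

In this section $\operatorname{cf}\lambda=\omega$ and $\kappa<\lambda$ is supercompact. Fix an elementary embedding $j:V\to M$ with critical point $\kappa$, with $j(\kappa)>\mu$, and with ${}^\mu M\subseteq M$. Then
$$j(\lambda)=\sup j[\lambda]\qquad\text{and}\qquad \sup j[\mu]<j(\mu).$$
The first holds because $\operatorname{cf}\lambda=\omega$. The second holds because $j[\mu]\in M$, while $j(\mu)>\mu$ is regular in $M$.

If $\dot T$ is a $\mathbb B$-name for a tree, forcing statements about $j(\mathbb B)$ are evaluated in $M$ and refer to $j(\dot T)$.

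**Lemma 1.** *Let $\dot T$ be an $\mathbb L_\kappa$-name for a $\mu$-tree. There are $\theta<\lambda$ and an unbounded $D\subseteq\mu$ such that, for all $\alpha<\beta$ in $D$, some condition forces that $\alpha,\beta$ are $\theta$-linked.*

*Proof.* The summand of $j(\mathbb L_\kappa)$ with index $\lambda$ is
$$\mathrm{Col}(\omega,\lambda)\times\mathrm{Col}(\mu,j(\kappa)).$$
By the closure of $M$, this poset is the same in $M$ and in $V$. Its first factor has size $\lambda$ and its second is $\mu$-closed.

Let $u=(\sup j[\mu],0)$. By recursion on $\alpha<\mu$, choose $(a_\alpha,c_\alpha)$ in this summand and $\xi_\alpha<j(\lambda)$ so that the $c_\alpha$ are descending and
$$(a_\alpha,c_\alpha)\Vdash (j(\alpha),\xi_\alpha)\prec u .$$
Choose $\theta_\alpha<\lambda$ with $\xi_\alpha<j(\theta_\alpha)$. The pair $(a_\alpha,\theta_\alpha)$ has a constant value $(a,\theta)$ on an unbounded $D\subseteq\mu$.

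For $\alpha<\beta$ in $D$, by (T), the condition $(a,c_\beta)$ forces $(j(\alpha),\xi_\alpha)\prec(j(\beta),\xi_\beta)$. So in $M$ some condition of $j(\mathbb L_\kappa)$ forces that $j(\alpha),j(\beta)$ are $j(\theta)$-linked. Apply elementarity. ∎

**Lemma 2.** *Let $\theta<\kappa$ be an infinite cardinal, let $\mathbb S\in V_\kappa$ be a poset of size at most $\theta$, and let $\mathbb P=\mathrm{Col}(\theta^+,{<}\kappa)$. Let $\dot T$ be an $\mathbb S\times\mathbb P$-name for an Aronszajn $\mu$-tree, and let $D\subseteq\mu$ be unbounded. Then for every $p_0\in\mathbb P$ there are $p\le p_0$ and $\alpha<\beta$ in $D$ such that*
$$(1,p)\Vdash\text{“}\alpha,\beta\text{ are not }\theta\text{-linked”}.$$

*Proof.* Put $\mathbb B=\mathbb S\times\mathbb P$. Then $j$ fixes every element of $\mathbb B$, and
$$j(\mathbb B)=\mathbb S\times\mathrm{Col}(\theta^+,{<}j(\kappa)).$$
For $e=(s,r)\in j(\mathbb B)$, let $\bar e=(s,\,r{\restriction}(\kappa\times\theta^+))\in\mathbb B$. Every $(s',p)\le\bar e$ in $\mathbb B$ is compatible with $e$, since $(s',p\cup r)$ extends both.

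Fix $\gamma\in j(D)$ above $\sup j[\mu]$. For a large regular $\chi$, take $N\preccurlyeq H_\chi$ with
$$|N|=\kappa,\qquad V_\kappa\subseteq N,\qquad {}^\theta N\subseteq N.$$
This is possible because $\kappa$ is inaccessible. We also require that $N$ contain $\kappa,\mu,\mathbb B,j(\mathbb B)$ and the two sets
$$\{(b,\beta,\beta',\xi): b\Vdash_{\mathbb B}(\beta,\xi)\prec(\beta',\xi)\},$$
$$\{(e,\beta,\xi,\eta): e\Vdash_{j(\mathbb B)}(j(\beta),\xi)\prec(\gamma,\eta)\},$$
where $\beta,\beta'$ range over $\mu$ and $\xi,\eta$ over $\theta$. Fix $\alpha\in D$ above $\sup(N\cap\mu)$.

**Claim.** *For all $\xi,\eta<\theta$, every $c\in j(\mathbb B)\cap N$ has an extension in $N$ that forces $(j(\alpha),\xi)\not\prec(\gamma,\eta)$.*

*Proof of the Claim.* Write $u=(\gamma,\eta)$. We may assume that some $d\le c$ forces $(j(\alpha),\xi)\prec u$, since otherwise $c$ itself works. Let $b=\bar d$. Then $b\in\mathbb B\subseteq N$, so the set
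$$X=\{\beta<\mu:\text{ some }e\le c\text{ with }\bar e=b\text{ forces }(j(\beta),\xi)\prec u\}$$
belongs to $N$. It contains $\alpha$, so it is unbounded in $\mu$: otherwise $\alpha\le\sup X\in N\cap\mu$.

Since $\dot T$ is forced to be Aronszajn, there are $\beta_0<\beta_1$ in $X$ such that $b$ does not force $(\beta_0,\xi)\prec(\beta_1,\xi)$. By elementarity we may take them in $N$, hence below $\alpha$. By (T), $b$ cannot force both $(\beta_0,\xi)$ and $(\beta_1,\xi)$ to lie below $(\alpha,\xi)$. So there are $\beta\in\{\beta_0,\beta_1\}$ and $b'\le b$ in $\mathbb B$ with $b'\Vdash_{\mathbb B}(\beta,\xi)\not\prec(\alpha,\xi)$. Applying $j$ gives
$$b'\Vdash_{j(\mathbb B)}(j(\beta),\xi)\not\prec(j(\alpha),\xi).$$
As $\beta\in X\cap N$, there is $e\in N$ with $e\le c$, $\bar e=b$ and
$$e\Vdash_{j(\mathbb B)}(j(\beta),\xi)\prec u.$$
The conditions $b'$ and $e$ are compatible, because $b'\le\bar e$. Both lie in $N$, so they have a common extension in $N$. By the last two displays and (T), this extension forces $(j(\alpha),\xi)\not\prec u$. This proves the Claim.

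Enumerate $\mathbb S\times\theta\times\theta$ as $\langle(s_i,\xi_i,\eta_i):i<\theta\rangle$. We build a descending sequence $\langle r_i:i\le\theta\rangle$ in $j(\mathbb P)\cap N$, starting with $r_0=p_0$. Given $r_i$, the Claim provides $(s_i',r_{i+1})\le(s_i,r_i)$ in $N$ with
$$(s_i',r_{i+1})\Vdash(j(\alpha),\xi_i)\not\prec(\gamma,\eta_i).$$
At limit stages take unions. These are conditions because $j(\mathbb P)$ is $\theta^+$-closed, and they lie in $N$ because ${}^\theta N\subseteq N$.

For each $\xi,\eta<\theta$, densely many $s\in\mathbb S$ now satisfy $(s,r_\theta)\Vdash(j(\alpha),\xi)\not\prec(\gamma,\eta)$. Hence $(1,r_\theta)$ forces that $j(\alpha),\gamma$ are not $\theta$-linked.

We have $r_\theta\le j(p_0)$, $\;j(\alpha)<\gamma\in j(D)$ and $j(\theta)=\theta$. So the elementarity of $j$ gives $p\le p_0$ and $\beta\in D$ above $\alpha$ as required. ∎

## 4. Proof of the Theorem

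By the Fact, assume that $\kappa_0<\kappa_1<\cdots$ are indestructibly supercompact. Let $\lambda=\sup_n\kappa_n$ and $\mu=\lambda^+$. Put $\mathbb L=\mathbb L_{\kappa_0}$ and
$$\mathbb P_n=\mathrm{Col}(\kappa_n^+,{<}\kappa_{n+1}),\qquad 
\mathbb Q_n=\prod_{m\ge n}\mathbb P_m,\qquad 
\mathbb S_n=\mathbb L\times\prod_{m<n}\mathbb P_m ,$$
with full support. We force with $\mathbb L\times\mathbb Q_0$. For every $n$,
$$\mathbb L\times\mathbb Q_0\;\cong\;\mathbb S_n\times\mathbb Q_n\;\cong\;\mathbb S_n\times\mathbb P_n\times\mathbb Q_{n+1}.$$
Here $\mathbb S_n\in V_{\kappa_{n+1}}$ has size $\kappa_n$, and $\mathbb Q_n$ is $\kappa_n^+$-directed closed.

**Cardinals.** Forcing first with $\mathbb Q_n$ and then with $\mathbb S_n$, we see that every ordinal of cofinality greater than $\kappa_n$ keeps cofinality greater than $\kappa_n$. So every $\kappa_n^+$ is preserved, and hence so is $\lambda$. The new cofinality of $\mu$ exceeds every $\kappa_n$, and $\lambda$ is singular, so $\mu$ is preserved too.

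If the generic picks the summand $\delta$ of $\mathbb L$, the surviving infinite cardinals below $\lambda$ are among $\omega,\delta^+,\kappa_0^+,\kappa_1,\kappa_1^+,\kappa_2,\dots$. Thus $\lambda$ becomes $\aleph_\omega$ and $\mu$ becomes $\aleph_{\omega+1}$. Also $\mu=\lambda^+$ in all intermediate models.

**Trees.** It remains to show that some condition forces that there is no Aronszajn $\mu$-tree. If not, there is an $\mathbb L\times\mathbb Q_0$-name $\dot T$ for one. Let $G$ be $\mathbb Q_0$-generic, with coordinates $G_m$.

In $V[G]$ the cardinal $\kappa_0$ is supercompact, $\mathbb L$ is still $\mathbb L_{\kappa_0}$, and $\dot T$ is an $\mathbb L$-name. Let $\theta$ and $D$ be given by Lemma 1 in $V[G]$. Increasing $\theta$, we may assume that $\theta=\kappa_n$ for some $n$.

Let $W=V[\langle G_m:m>n\rangle]$, the extension by $\mathbb Q_{n+1}$. Then $V[G]$ is an extension of $W$ by a poset of size less than $\mu$. So a single condition in its generic filter forces unboundedly many ordinals into $D$. Shrinking $D$, we may therefore assume that $D\in W$.

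In $W$ the cardinal $\kappa_{n+1}$ is supercompact, $\mathbb P_n$ is still $\mathrm{Col}(\theta^+,{<}\kappa_{n+1})$, and $\dot T$ is an $\mathbb S_n\times\mathbb P_n$-name for an Aronszajn $\mu$-tree. By Lemma 2 in $W$ and the genericity of $G_n$, there are $p\in G_n$ and $\alpha<\beta$ in $D$ such that $(1,p)$ forces over $W$ that $\alpha,\beta$ are not $\theta$-linked.

By the choice of $D$, some $\ell\in\mathbb L$ forces over $V[G]$ that $\alpha,\beta$ are $\theta$-linked. Let $g$ be $\mathbb L$-generic over $V[G]$ with $\ell\in g$. In $V[G][g]$ the levels $\alpha,\beta$ are then both $\theta$-linked and not $\theta$-linked, a contradiction. ∎

## 5. The original statements

The consistency theorem of [MS, §7] assumes an increasing sequence $\langle\lambda_i:i<\omega\rangle$, with $\mu=(\sup_i\lambda_i)^+$, such that:

- each $\lambda_i$ with $i>0$ is $\mu$-supercompact;
- there is $j:V\to M$ with critical point $\kappa$, with $j(\kappa)=\lambda_0$, and with ${}^\mu M\subseteq M$.

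The second assumption makes $\kappa$ huge, so that theorem is contained in the following.

**Corollary.** *If there is a huge cardinal, then in some set-generic extension there are no $\aleph_{\omega+1}$-Aronszajn trees.*

*Proof.* Let $j:V\to M$ have critical point $\kappa$, with ${}^{j(\kappa)}M\subseteq M$. Then $j(\kappa)$ is inaccessible and $V_{j(\kappa)}\subseteq M$. For $\kappa\le\nu<j(\kappa)$, the normal fine measure $\{A\subseteq P_\kappa(\nu):j[\nu]\in j(A)\}$ lies in $V_{j(\kappa)}$. So $M$ satisfies "$\kappa$ is supercompact in $V_{j(\kappa)}$".

By elementarity, unboundedly many cardinals below $\kappa$ are supercompact in $V_\kappa$. The Theorem, applied in $V_\kappa$, gives a poset $\mathbb R\in V_\kappa$ forcing the conclusion over $V_\kappa$. If $H$ is $\mathbb R$-generic over $V$, then $\kappa$ remains inaccessible and $(V_\kappa)^{V[H]}=V_\kappa[H]$. Hence the conclusion holds in $V[H]$. ∎

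The other main result of [MS] already has a short proof. It was not used above. For completeness we give their argument in the present notation, with no claim of novelty.

**Proposition** [MS, §3]. *If $\lambda$ is a singular limit of strongly compact cardinals, then there are no Aronszajn $\lambda^+$-trees.*

*Proof.* Let $T$ be a $\mu$-tree, where $\mu=\lambda^+$. For each $\rho<\lambda$ there is $j:V\to M$ with critical point above $\rho$ and with $\sup j[\mu]<j(\mu)$. Indeed, take the ultrapower by a sufficiently complete ultrafilter on $\mu$ containing the co-bounded sets.

First take such a $j$ for $\rho=\operatorname{cf}\lambda$, so that $j(\lambda)=\sup j[\lambda]$. Let $(j(\alpha),\xi_\alpha)$ be the predecessor of $(\sup j[\mu],0)$ on level $j(\alpha)$ of $j(T)$. There are $\theta<\lambda$ and an unbounded $D\subseteq\mu$ with $\xi_\alpha<j(\theta)$ for all $\alpha\in D$. By (T) and elementarity, any two levels in $D$ are $\theta$-linked.

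Now take such an embedding $k$ for $\rho=\theta$, and fix $\gamma\in k(D)$ above $\sup k[\mu]$. For each $\alpha\in D$ there are $\xi,\eta<\theta$ with $(k(\alpha),\xi)\prec(\gamma,\eta)$ in $k(T)$. One pair $(\xi,\eta)$ works for unboundedly many $\alpha$. By (T) and elementarity, the corresponding nodes $(\alpha,\xi)$ form a chain in $T$. ∎
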